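\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theoI}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bD}{\mathbf D}
\newcommand{\od}{\,\mathrm d}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Hol}{\textnormal{H\"ol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}

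\begin{document}

\title[Sharp BMO-estimates for gradient processes]{On sharp BMO-estimates for gradient processes and approximation on the Wiener and the L\'evy-It\^o space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geiss and Nguyen proved that terminal conditions in the interpolation space $\Hol_{\theta,2}$ generate gradient processes whose Riemann-Liouville transforms have bounded mean oscillation. We identify the exact class for their estimates as a local version of the BMO-Sobolev space of Strichartz, which is strictly larger. On the Wiener space we also determine, up to constants, the BMO-error of the Riemann approximation along the standard time-nets, for every pay-off and every number $n\geq2$ of steps. On the L\'evy-It\^o space the upper bound needs no moment assumption and covers the Hilbert space valued gradient. We give a necessary and sufficient condition on the process and the direction for the converse to hold.
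\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article relates the smoothness of a terminal condition $f(X_T)$ to the singularity, as $t\uparrow T$, of the integrand in its stochastic integral representation. Geiss and Nguyen \cite{GN} measure the singularity of such a \emph{gradient process} by the BMO-norm of a Riemann-Liouville type transform, and they show that this norm governs the Riemann approximation of the integral. By their central estimates \cite[Theorems 4 and 5]{GN} the norm is finite for terminal conditions in $\Hol_{\theta,2}$. Here $\Hol_{\theta,q}$ is the real interpolation space between the bounded continuous functions and the Lipschitz functions, both vanishing at zero. The index $q=2$ cannot be increased, see \cite{Ge20} and \cite[Remark 3.12]{GN}. However, $\Hol_{\theta,2}$ misses the model function $(x^+)^\theta\wedge1$ behind the lower bounds of \cite{GN}.

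We replace this sufficient condition by a necessary and sufficient one (Theorems \ref{T2}, \ref{T3} and \ref{T5}). On the Wiener space we go further and find the size of the approximation error itself (Theorem \ref{T4}).

We work on a stochastic basis $(\Omega,\F,\p,(\F_t)_{t\in[0,T]})$ with the usual conditions and trivial $\F_0$. In the following definitions $L=(L_t)_{t\in[0,T)}$ is adapted and c\`adl\`ag, with values in a separable real Hilbert space $(\cH,|\cdot|)$. The first three notions are taken from \cite{GN}.
\medskip

{\sc Riemann-Liouville type operators.} Let $\cI^0L:=L$ and
\[ \cI^\alpha_tL:=\frac{\alpha}{T^\alpha}\int_0^T(T-u)^{\alpha-1}L_{u\wedge t}\od u\qquad\text{for }\alpha>0. \]

{\sc Bounded mean oscillation.} Given a positive adapted c\`adl\`ag process $\Phi$, the norm $\|L\|_{\BMO_p^\Phi}$ is the least $c$ such that $\E^{\F_\varrho}|L_t-L_{\varrho-}|^p\le c^p\Phi_\varrho^p$ a.s.\ for all $t<T$ and all stopping times $\varrho\le t$. Writing $L_\varrho$ for $L_{\varrho-}$ gives $\|L\|_{\bmo_p^\Phi}$. We omit $\Phi\equiv1$ and put
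\[ \cN_\alpha(L):=\sup_{t<T}(T-t)^\alpha\|L_t\|_{L_\infty}+\|\cI^\alpha L-L_0\|_{\BMO_2}. \]

{\sc Time-nets.} The set $\cT$ consists of the deterministic nets $\tau=\{0=t_0<\dots<t_n=T\}$. For $a\in[t_{i-1},t_i)$ we write $\un a:=t_{i-1}$ and $\ov a:=t_i$. For $\theta\in(0,1]$ let
\[ \|\tau\|_\theta:=\max_i\frac{t_i-t_{i-1}}{(T-t_{i-1})^{1-\theta}},\qquad
\tau_n^\theta:=\big\{T-T(1-\tfrac in)^{1/\theta}\big\}_{i=0}^n,\qquad
[L;\tau]_a:=\int_0^a|L_u-L_{\un u}|^2\od u. \]
One has $\|\tau_n^\theta\|_\theta\le T^\theta/(\theta n)$.
\medskip

{\sc Strichartz spaces.} A \emph{weight} is a continuous $w:\R\to(0,\infty)$ with $w(x)\le c_we^{c_w|x-y|}w(y)$ for all $x,y$. Its value at the centre of an interval $I$ is denoted by $w_I$. For $\theta\in(0,1)$ the space $\cS_\theta^w$ consists of the Borel functions $f$ with
\[ |f|_{\cS_\theta^w}^2:=\sup_{|I|\le1}\frac1{w_I^2|I|}\iint_{I^2}\frac{|f(x)-f(y)|^2}{|x-y|^{1+2\theta}}\od x\od y<\infty. \]
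For $\gamma\in(0,1]$ we write $f\in\Lip_\gamma^w$ if, after a change on a null set, $|f(x)-f(y)|\le cw(x)|x-y|^\gamma$ for $|x-y|\le1$. Again $w\equiv1$ is omitted. By Lemma \ref{L:spaces},
\[ \Hol_{\theta,2}+\Lip_1\subsetneq\cS_\theta\subsetneq\Lip_\theta, \]
and $\cS_\theta$ contains every monotone $\theta$-H\"older function.

Taken over all intervals and with $w\equiv1$, the supremum above is Strichartz' description \cite{St} of the Riesz potentials of BMO-functions. These form the Triebel-Lizorkin space $\dot F^\theta_{\infty,2}$, whose description by Carleson measures for smooth convolution kernels is classical, see \cite{FJ}. For BMO-spaces of Markov semigroups see \cite{JM}.

\subsection{A general result for martingales}
The characterization in \cite[Theorem 1]{GN} tests a real martingale against all nets. It is enough to test against one sequence, even if the martingale jumps at fixed times. We write $\sim$ for an equivalence up to multiplicative constants.

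\begin{theoI}[{\bf one sequence of nets}]\label{T1}
Let $\theta\in(0,1]$ and $\alpha:=\frac{1-\theta}2$. For an $\cH$-valued c\`adl\`ag $L_2$-martingale $L$ one has, with constants depending on $(\theta,T)$ only,
\[ \sup_{n\ge1}n\|[L;\tau_n^\theta]\|_{\BMO_1}\sim\sup_{\tau\in\cT}\frac{\|[L;\tau]\|_{\BMO_1}}{\|\tau\|_\theta}
\sim\|\cI^\alpha L-L_0\|_{\bmo_2}^2+\sup_{s\le a<T}\frac{T-a}{(T-s)^\theta}\|L_a-L_s\|_{L_\infty}^2. \]
For $\theta<1$ these quantities are equivalent to $\cN_\alpha(L-L_0)^2$.
\end{theoI}

\subsection{Gradients on the Wiener space}\label{S:introW}
We adopt the setting of \cite[Section 7]{GN}. The filtration is generated by a Brownian motion $W$, and $\mathrm dX_t=\hat\sigma(X_t)\od W_t+\hat b(X_t)\od t$ with $X_0=x_0$, $\hat\sigma\in C_b^\infty(\R)$ and $\inf\hat\sigma>0$. There are two cases:
\[ \text{(C1)}\ \ \hat b=0,\ \iota(x):=x;\qquad\qquad\text{(C2)}\ \ \hat b=-\hat\sigma^2/2,\ \iota(x):=e^x. \]
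In both, $Y:=\iota(X)$ solves an equation $\mathrm dY_t=\sigma(Y_t)\od W_t$, and $\bar\sigma:=\sigma\circ\iota$ is a weight. For a Borel pay-off $g$ we put $f:=g\circ\iota$. We write $g\in C_Y$ if there is an $m>0$ such that $\sup_xe^{-m|x|}\int|f(x+ty)|^2e^{-y^2}\od y<\infty$ for all $t>0$. With $G(t,y):=\E(g(Y_T)\,|\,Y_t=y)$ let
\[ \sigma_t:=\sigma(Y_t),\qquad\varphi_t:=\partial_yG(t,Y_t),\qquad Z_t:=\sigma_t\varphi_t. \]

\begin{theoI}[{\bf exact class}]\label{T2}
Let $\theta\in(0,1)$, $\alpha:=\frac{1-\theta}2$, $p\in(0,\infty)$ and $g\in C_Y$.
\begin{enumerate}[\rm(1)]
\item For every weight $w$ one has $f\in\cS_\theta^w$ if and only if
\[ \cI^\alpha Z-Z_0\in\BMO_p^{w(X)}\qquad\text{and}\qquad\sup_{t<T}(T-t)^\alpha\|Z_t/w(X_t)\|_{L_\infty}<\infty. \]
\item Let $Y_t=e^{W_t-t/2}$ and $w(x)=e^{\theta x}$. Then $\cI^\alpha Z-Z_0\in\BMO_p^{Y^\theta}$ if and only if $x\mapsto f(x)-bx$ belongs to $\cS_\theta^w$ for some $b\in\R$.
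\end{enumerate}
\end{theoI}

For $w=\bar\sigma^\theta$ the condition $g\in\Hol_{\theta,2}$ implies $f\in\cS_\theta^w$. So Theorem \ref{T2} extends the BMO-estimate of \cite[Theorem 4]{GN} and supplies its converse.

\subsection{Gradients on the L\'evy-It\^o space}\label{S:introL}
Now let $X$ be a real L\'evy process with its augmented natural filtration and $\E e^{\mathrm i\xi X_s}=e^{-s\Psi(\xi)}$. Let $\rho$ be a finite measure on $\R$ with $\rho(\{0\})=0$. For some $p\in[1,2]$, $\ep\in[0,1)$ and $\beta,c_0>0$ we assume
\begin{equation}\label{U}
\rho([-d,d])^{1/p}\le c_0d^\ep\qquad\text{and}\qquad\|\p_{z+X_s}-\p_{X_s}\|_{\rm TV}\le c_0|z|s^{-1/\beta}
\end{equation}
for $d>0$, $z\in\supp\rho$ and $s\in(0,T]$. Let $\cD$ be the class of Borel functions with $|f|_*:=\sup_{|x-y|\le1}|f(x)-f(y)|<\infty$. It contains all bounded and all H\"older functions. For $f\in\cD$ the gradient is
\[ Z_t:=\bD_{T-t}f(X_t),\qquad\bD_sf(x):=\Big\{z\mapsto\frac{\E[f(x+z+X_s)-f(x+X_s)]}z\Big\}\in L_p(\rho). \]
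A \emph{direction} is a bounded linear operator $\Lambda:L_p(\rho)\to\cH$. Its \emph{symbol} is $m(\xi):=\Lambda\{z\mapsto(e^{\mathrm i\xi z}-1)/z\}$, with values in the complexification of $\cH$. We always take a c\`adl\`ag version of the martingale $\Lambda Z$.

\begin{theoI}[{\bf upper bound and converse}]\label{T3}
Assume \eqref{U}. Let $\eta\in(0,1-\ep)$ and $\alpha:=\frac{1-(\ep+\eta)}\beta$.
\begin{enumerate}[\rm(1)]
\item There is a $c>0$ such that $\cN_\alpha(\Lambda Z)\le c|f|_{\cS_\eta}$ for all continuous $f\in\cS_\eta$.
\item If $\supp X_t=\R$ for $t\in(0,T]$, then the following assertions are equivalent:
\begin{enumerate}[\rm(a)]
\item Every $f\in\cD$ with $\cN_\alpha(\Lambda Z)<\infty$ belongs to $\Lip_\eta$.
\item There is a $c>0$ such that $|f|_{\cS_\eta}\le c\,(\cN_\alpha(\Lambda Z)+|f|_*)$ for all $f\in\cD$.
\item $\limsup_{\xi\to\infty}\xi^{-\beta}\re\Psi(\xi)<\infty$ and $\liminf_{\xi\to\infty}\xi^{\ep-1}|m(\xi)|>0$.
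\end{enumerate}
\end{enumerate}
\end{theoI}

For $p=1$ and $\Lambda=\int\cdot\od\rho$, part (1) is the BMO-estimate of \cite[Theorem 5]{GN}, with $\cS_\eta$ in place of $\Hol_{\eta,2}$ and without the moment assumption on $X$. Part (2) is a dichotomy: either $\cS_\eta$ is the exact class, or the exact class contains functions that are not even $\eta$-H\"older. For example, (c) holds if $\re\Psi(\xi)\sim|\xi|^\beta$ at infinity, $\ep>0$, and $\rho$ has the density $\frac\ep2|z|^{\ep-1}$ on $[-1,1]$. Indeed, in that case $m(\xi)=\mathrm i\ep\xi^{1-\ep}\int_0^\xi v^{\ep-2}\sin v\od v$.

The lower bound \cite[Theorem 6]{GN} concerns certain monotone $\eta$-H\"older functions outside $\Hol_{\eta,2}$. They belong to $\cS_\eta$, so upper and lower bounds now apply to the same function. Under \eqref{U}, the assumptions of that theorem, and $\alpha<\frac12$, Theorems \ref{T1} and \ref{T3} together with \cite[Theorem 2]{GN} give $\|[\Lambda Z;\tau]\|_{\BMO_1}\sim\|\tau\|_{1-2\alpha}$ for all $\tau\in\cT$.

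\subsection{The approximation error on the Wiener space}
In the setting of Section \ref{S:introW} the discrete time hedging error and its weight process are
\[ E_t(g;\tau):=\int_0^t(\varphi_u-\varphi_{\un u})\od Y_u\qquad\text{and}\qquad\Phi(\tau)_a:=w(X_a)+w(X_{\un a})\frac{\sigma_a}{\sigma_{\un a}}. \]
The choice $w=\bar\sigma^\theta$ gives the weight of \cite[Theorem 7.7]{GN}, and $w=\bar\sigma$ gives twice that of \cite{Ge05}. For $\theta,\delta\in(0,1]$ we introduce the modulus of smoothness
\begin{multline*}
\omega_\theta^w(f;\delta)^2:=\sup_{|I|\le\delta}\frac1{w_I^2|I|^2}\iint_{I^2}|f(x)-f(y)|^2\od x\od y\\
+(1-\theta)\sup_{\delta\le|I|\le1}\frac{\delta^{2\theta}}{w_I^2|I|}\iint_{I^2}\frac{|f(x)-f(y)|^2}{(|x-y|\vee\delta)^{1+2\theta}}\od x\od y.
\end{multline*}
Linear pay-offs are hedged without error, so we put $f_b:=f-b\iota$ for $b\in\R$.

\begin{theoI}[{\bf size of the error}]\label{T4}
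Let $\theta\in(0,1]$, let $w$ be a weight, and let $g\in C_Y$. There is a $b_0\in\R$ such that for all $n\ge2$
\begin{equation}\label{exact}
e_n:=\|E(g;\tau_n^\theta)\|_{\BMO_2^{\Phi(\tau_n^\theta)}}\sim\inf_{b\in\R}\omega_\theta^w\big(f_b;n^{-\frac1{2\theta}}\big)\sim\omega_\theta^w\big(f_{b_0};n^{-\frac1{2\theta}}\big).
\end{equation}
The constants do not depend on $g$ or $n$, and infinite values are allowed. In particular:
\begin{enumerate}[\rm(1)]
\item For $\theta<1$ one has $\liminf_n\sqrt n\,e_n<\infty$ if and only if $f_b\in\cS_\theta^w$ for some $b$. In this case there is a $c>0$ with $\|E(g;\tau)\|_{\BMO_2^{\Phi(\tau)}}\le c\sqrt{\|\tau\|_\theta}$ for all $\tau\in\cT$.
\item For $0<\gamma<\theta$ or $\gamma=\theta=1$ one has $e_n=O(n^{-\gamma/(2\theta)})$ if and only if $f_b\in\Lip_\gamma^w$ for some $b$.
\end{enumerate}
\end{theoI}

The case $\gamma=\theta=1$, $w=\bar\sigma$ corresponds to the Lipschitz characterization in \cite{Ge05} and \cite[Theorem 7.4]{GN}. For equidistant nets, \eqref{exact} shows that $e_n\to0$ exactly when some $f_b$ has vanishing mean oscillation relative to $w$. Rates in $L_p$, $2\le p<\infty$, were characterized in \cite{GG,GH,GT}.

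The tail estimate \cite[Theorem 7]{GN} is derived there from the bound in (1) for $w=\bar\sigma+\bar\sigma^\theta$, so it holds for all $f\in\cS_\theta^w$. For the powered call $g(y)=((y-y_*)^+)^\gamma$ with $\gamma\in(0,1)$, the range $\theta<\gamma$ of \cite{GN} is thereby extended to the end point $\theta=\gamma$. For $\theta>\gamma$ the rate $n^{-1/2}$ fails in BMO.

\subsection{Orthogonal representations on the L\'evy-It\^o space}\label{S:introR}
Let $X$ be a square integrable L\'evy process without Brownian part, with L\'evy measure $\nu$, $0\in\supp\nu$, and $\supp X_t=\R$ for $t>0$. For some $\beta\in(0,2)$ assume \eqref{U} with
\[ \rho(\mathrm dz)=z^2\nu(\mathrm dz),\qquad p=2,\qquad\ep=1-\beta/2. \]
This covers the symmetric $\beta$-stable like processes of \cite[Section 10.2]{GN}, by \cite[Example 9.32]{GN} and \cite[Theorem 24.10]{Sa}. For $D\in L_2(\rho)$ and the compensated jump measure $\widetilde N$ put
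\[ \psi_t^D:=\langle Z_t,D\rangle,\qquad X_t^D:=\int_{(0,t]\times\R}D(z)z\,\widetilde N(\mathrm du,\mathrm dz). \]
If $(D_j)$ is an orthonormal basis, then $f(X_T)=\E f(X_T)+\sum_j\int_{(0,T)}\psi_{t-}^{D_j}\od X_t^{D_j}$, see \cite[Section 10.1]{GN}. Let $E(f;\tau,D)$ be the error process of the Riemann approximation of $\int\psi^D_-\od X^D$ along $\tau$. The total error is $E(f;\tau):=\sum_jE(f;\tau,D_j)$.

\begin{theoI}[{\bf all directions and single directions}]\label{T5}
Let $\eta\in(0,\frac\beta2)$, $\theta:=\frac{2\eta}\beta$, $\alpha:=\frac12-\frac\eta\beta$ and $f\in\cD$.
\begin{enumerate}[\rm(1)]
\item $f\in\cS_\eta\iff\cN_\alpha(Z)<\infty\iff\sup_n\sqrt n\,\|E(f;\tau_n^\theta)\|_{\bmo_2}<\infty$.
\item $f\in\Lip_\eta$ if and only if $\sup_n\sqrt n\,\|E(f;\tau_n^\theta,D)\|_{\bmo_2}<\infty$ for every $D\in L_2(\rho)$. In this case there is a $c>0$, independent of $D$, such that
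\begin{equation}\label{weak}
\int_0^T(T-t)^{2\alpha-1}\|\psi_t^D\|_{L_\infty}^2\od t\le c\|D\|_{L_2(\rho)}^2.
\end{equation}
\end{enumerate}
\end{theoI}

In \cite[Theorems 8 and 10.7]{GN} the estimate \eqref{weak} and the approximation rate are obtained for one summand at a time and for $f\in\Hol_{\eta,2}$. Theorem \ref{T5} shows that a single summand needs H\"older continuity only, and that $\cS_\eta$ controls the whole sum. Further upper bounds in models with jumps are due to Nguyen \cite{Ng}.

We do not prove a counterpart of \eqref{exact} for jump processes, and we do not describe the exact class when condition (c) of Theorem \ref{T3} fails.

\section{Preliminaries}

\subsection{General notation}
We write $A\preceq B$ for $A\le cB$, where $c$ depends on the fixed data (processes, weight, exponents, $T$) only, and $A\sim B$ for $A\preceq B\preceq A$. Let $\Delta_hf:=f(\cdot+h)-f$. The interval $kI$ has the same centre as $I$ and length $k|I|$. The norm of $L_q(\R)$ is $\|\cdot\|_q$.

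For $a,b>0$ and $r_j=2^{-j}r_0$ the kernel $\min\{(h/r_j)^a,(r_j/h)^b\}$ has bounded sums in $j$ and bounded integrals against $\mathrm dh/h$. So the Cauchy-Schwarz inequality gives, for $d_j\ge0$,
\begin{equation}\label{schur}
\int_0^\infty\Big(\sum_jd_j\min\{(h/r_j)^a,(r_j/h)^b\}\Big)^2\frac{\mathrm dh}h\preceq\sum_jd_j^2.
\end{equation}

\subsection{Bounded mean oscillation}\label{S:BMO}
We use three facts from \cite[Propositions A.4--A.6]{GN}. The proofs of the first two apply without change to $\cH$-valued processes.
\begin{enumerate}[(i)]
\item Deterministic times $\varrho$ suffice in the definition of $\bmo_p^\Phi$. For continuous processes $\bmo_p^\Phi$ and $\BMO_p^\Phi$ coincide.
\item $\|L\|_{\bmo_2}\le\|L\|_{\BMO_2}\le\|L\|_{\bmo_2}+\|\sup_t|L_t-L_{t-}|\|_{L_\infty}$.
\item If $\E^{\F_a}\sup_{u\ge a}\Phi_u^q\le c_q\Phi_a^q$ for all $a$ and all $q<\infty$, then the norms $\|\cdot\|_{\BMO_p^\Phi}$, $p\in(0,\infty)$, are equivalent on real processes. This goes back to \cite{Ge05}.
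\end{enumerate}

\subsection{Function spaces}

\begin{lemm}\label{L:spaces}
Let $\theta\in(0,1)$ and let $w$ be a weight.
\begin{enumerate}[\rm(1)]
\item Fix $\gamma,\delta_0\in(0,1]$. If $\iint_{I^2}|f(x)-f(y)|^2\od x\od y\le A^2w_I^2|I|^{2+2\gamma}$ for $|I|\le\delta_0$, then $f\in\Lip_\gamma^w$ with a constant $\preceq A$. In particular, $\cS_\theta^w\subseteq\Lip_\theta^w$.
\item If $g\in\Hol_{\theta,2}$, then $g\in\cS_\theta$, and $g\circ\exp\in\cS_\theta^w$ for $w(x)=e^{\theta x}$.
\item Monotone functions in $\Lip_\theta^w$ belong to $\cS_\theta^w$.
\item $\Hol_{\theta,2}+\Lip_1\subsetneq\cS_\theta\subsetneq\Lip_\theta$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) is the theorem of Campanato and Meyers \cite{Ca,Me}, since $w\sim w_I$ on intervals $I$ of bounded length.

(2) The modulus of continuity $\kappa$ of $g$ is at most twice the $K$-functional, so $\int_0^\infty\kappa(h)^2h^{-1-2\theta}\od h<\infty$. This gives $g\in\cS_\theta$. If $I$ has centre $x_I$ and $|I|\le1$, then $|g(e^x)-g(e^y)|\le\kappa(e^{x_I+1}|x-y|)$ on $I^2$. A change of variables gives the second claim.

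(3) For $I=[a,b]$ and $0<h\le|I|\le1$ monotonicity yields $\int_a^{b-h}|\Delta_hf|\od x\le h|f(b)-f(a)|$. Hence $\int_a^{b-h}|\Delta_hf|^2\od x\le cw_I^2h^{1+\theta}|I|^\theta$. Now integrate against $h^{-1-2\theta}\od h$.

(4) The inclusion $\Lip_1\subseteq\cS_\theta$ is immediate. Functions in $\Hol_{\theta,2}+\Lip_1$ satisfy $\kappa(h)=o(h^\theta)$ as $h\downarrow0$. The function $(x^+)^\theta\wedge1$ does not, but it lies in $\cS_\theta$ by (3). Finally, $f(x)=\sum_{k\ge0}2^{-k\theta}\cos(2^{k+2}\pi x)$ is $\theta$-H\"older, and
\[ \int_0^{1/2}|\Delta_hf|^2\od x=\sum_{k\ge0}2^{-2k\theta}\sin^2(2^{k+1}\pi h)\succeq h^{2\theta}\qquad\text{for }0<h\le\tfrac14. \]
Thus $f\notin\cS_\theta$.
\end{proof}

\section{Riemann-Liouville type operators and time-nets}

Let $L$ be an $\cH$-valued c\`adl\`ag $L_2$-martingale, and let $[L]$ be the sum of the square brackets of its coordinates. Integration by parts gives $\cI_t^\alpha L=L_0+\int_{(0,t]}(1-u/T)^\alpha\od L_u$, as in \cite[Proposition 3.9]{GN}. Therefore, for $\alpha\ge0$,
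\begin{equation}\label{bracket}
\|\cI^\alpha L-L_0\|_{\bmo_2}^2=\sup_{a<T}\Big\|\E^{\F_a}\int_{(a,T)}(1-u/T)^{2\alpha}\od[L]_u\Big\|_{L_\infty}.
\end{equation}

\begin{lemm}\label{L:N}
For $\alpha>0$ one has
\[ \cN_\alpha(L)^2\sim\sup_{t<T}(T-t)^{2\alpha}\|L_t\|_{L_\infty}^2+\|\cI^\alpha L-L_0\|_{\bmo_2}^2\sim\sup_{a<T}\Big\|\E^{\F_a}\int_a^T(T-u)^{2\alpha-1}|L_u|^2\od u\Big\|_{L_\infty}. \]
\end{lemm}

\begin{proof}
The jump of $\cI^\alpha L$ at $t$ is $(1-t/T)^\alpha(L_t-L_{t-})$, so the first equivalence follows from Section \ref{S:BMO}(ii). The second follows from \eqref{bracket} and
\[ 2\alpha\,\E^{\F_a}\int_a^T(T-u)^{2\alpha-1}|L_u|^2\od u=(T-a)^{2\alpha}|L_a|^2+\E^{\F_a}\int_{(a,T)}(T-u)^{2\alpha}\od[L]_u.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Call the three quantities $A$, $B$ and $C$. Clearly $A\preceq B$. With $d_\tau(u):=\min\{t-u:t\in\tau,\ t\ge u\}$, orthogonality and Fubini's theorem give
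\begin{equation}\label{ident}
\E^{\F_a}\big([L;\tau]_T-[L;\tau]_a\big)=(\ov a-a)|L_a-L_{\un a}|^2+\E^{\F_a}\int_{(a,T)}d_\tau(u)\od[L]_u.
\end{equation}
From $\frac{\ov a-a}{\ov a-\un a}\le\frac{T-a}{T-\un a}$ we get
\begin{equation}\label{mesh}
d_\tau(a)\le\ov a-a\le\|\tau\|_\theta\frac{T-a}{(T-\un a)^\theta}\le\|\tau\|_\theta(T-a)^{1-\theta}.
\end{equation}
Hence $B\preceq C$, as in \cite{GN}.

To prove $C\preceq A$ we average over $n$. Fix $u\in(0,T)$ and put $v:=(1-u/T)^\theta\in(0,1)$. Writing $\{\cdot\}$ for the fractional part,
\[ n\,d_{\tau_n^\theta}(u)=nT\big(v^{1/\theta}-(\lfloor nv\rfloor/n)^{1/\theta}\big)\ge T(1-u/T)^{1-\theta}\{nv\}. \]
The Ces\`aro limit of $(\{nv\})_n$ is $\frac12$ for irrational $v$. It is $\frac{q-1}{2q}\ge\frac14$ for rational $v$ with reduced denominator $q$. By \eqref{ident}, Fatou's lemma and \eqref{bracket} we obtain $\frac T4\|\cI^\alpha L-L_0\|_{\bmo_2}^2\le A$.

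Next let $s\le a<T$ and $n:=\lfloor(1-s/T)^{-\theta}\rfloor$. Then $s$ and $a$ lie in the last interval $[t_{n-1},T)$ of $\tau_n^\theta$. By \eqref{ident}, $(T-u)|L_u-L_{t_{n-1}}|^2\le A/n$ for $u\in\{s,a\}$. Therefore
\[ (T-a)|L_a-L_s|^2\le4A/n\le8A(1-s/T)^\theta\quad\text{a.s.}, \]
and $C\preceq A$ follows.

For $\theta<1$ the last supremum in $C$ is equivalent to $\sup_a(T-a)^{1-\theta}\|L_a-L_0\|_{L_\infty}^2$. One direction is the triangle inequality. For the other, sum the increments between the times $(T-2^k(T-a))^+$, $k\ge0$, which gives a geometric series (cf.\ \cite[Lemma C.1]{GN}). Lemma \ref{L:N} completes the proof.
\end{proof}

\section{Brownian setting: Exact classes and the size of the error}

\subsection{Preparations}
We are in the setting of Section \ref{S:introW}. Let $\E_{a,x}$ refer to $X$ started in $x$ at time $a$. Put $\varphi(t,x):=\partial_yG(t,\iota(x))$ and $H_t:=\sigma_t^2\partial_y^2G(t,Y_t)$.

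The following facts come from \cite{GG} and are collected in \cite[Remark 7.1, Lemma 7.11]{GN}. They hold for each starting point, since $C_Y$ does not depend on it. The functions $\sigma'$ and $\sigma\sigma''$ are bounded, $G$ is smooth for $t<T$, and $g(Y_T)$ and $\sup_{u\le t}|Z_u|$, $t<T$, are square integrable. The process $H$ is an $L_2$-martingale on $[0,T)$, one has $\mathrm dG(t,Y_t)=Z_t\od W_t$, and
\begin{equation}\label{dZ}
\mathrm dZ_t=\big(H_t+\sigma'(Y_t)Z_t\big)\od W_t+\tfrac12(\sigma\sigma'')(Y_t)Z_t\od t.
\end{equation}
The process $X$ has a continuous transition density $\Gamma$. If $n_t$ is the centred normal density of variance $t$, then Aronson's estimates \cite{Ar} state that
\begin{equation}\label{aronson}
c^{-1}n_{t/c}(x-y)\le\Gamma(t,x,y)\le c\,n_{ct}(x-y)\qquad\text{for }0<t\le T.
\end{equation}
Since $\hat\sigma$ and $\hat b$ are bounded, every weight satisfies, for each $q\in(0,\infty)$,
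\begin{equation}\label{SM}
\E_{a,x}\sup_{u\in[a,T]}w(X_u)^q\preceq w(x)^q.
\end{equation}
For a Borel function $\Theta\ge0$ the map $(a,x)\mapsto\E_{a,x}\int_a^T\Theta(u,X_u)\od u$ is lower semicontinuous by Fatou's lemma. So if it is bounded by $cw(x)^2$ for $\p_{X_a}$-almost all $x$ and each $a\in(0,T)$, then this bound holds on all of $[0,T)\times\R$.

The first lemma is a variant of estimates in \cite{Ge02,GG}.

\begin{lemm}\label{L:mom}
For $0\le a\le u<T$ and $x,b\in\R$ one has
\[ \E_{a,x}|\varphi_u-b|^2\sigma_u^2\sim|\varphi(a,x)-b|^2\bar\sigma(x)^2+\E_{a,x}\int_a^uH_v^2\od v. \]
\end{lemm}

\begin{proof}
Passing to the pay-off $g(y)-by$ replaces $\varphi$ by $\varphi-b$ and keeps $H$. So let $b=0$. By \eqref{dZ}, the functions $z(u):=\E_{a,x}Z_u^2$ and $h(u):=\E_{a,x}H_u^2$ satisfy $\frac12h-cz\le z'\le2h+cz$. Gronwall's lemma gives the claim.
\end{proof}

Given $\theta,\delta\in(0,1]$, we define
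\[ K(s):=\min\{s,(T\delta^2)^\theta s^{1-\theta}\},\qquad C_b(a,x):=\E_{a,x}\int_a^TK'(T-u)|\varphi_u-b|^2\sigma_u^2\od u. \]
Lemma \ref{L:mom} and Fubini's theorem imply
\begin{equation}\label{Csplit}
C_b(a,x)\sim K(T-a)|\varphi(a,x)-b|^2\bar\sigma(x)^2+\E_{a,x}\int_a^TK(T-u)H_u^2\od u.
\end{equation}
We now compute $C_b$ from the pay-off by means of conditional variances. Their use as a measure of fractional smoothness in $L_2$ goes back to \cite{GG,GH}.

\begin{prop}\label{P:C}
Uniformly in $g$, $b$ and $\delta$ one has $\sup_{a,x}C_b(a,x)/w(x)^2\sim\omega_\theta^w(f_b;\delta)^2$.
\end{prop}

\begin{proof}
Again let $b=0$. Fix $(a,x)$ and write $T-a=TR^2$ with $R\in(0,1]$. For $0<r\le R$ put $v(r):=\E_{a,x}\int_{T-Tr^2}^TZ_u^2\od u$. If $R\le\delta$, then $C_0(a,x)=v(R)$. If $R\ge\delta$, then integration by parts gives
\begin{equation}\label{parts}
C_0(a,x)=\theta v(\delta)+(1-\theta)\delta^{2\theta}\Big[\frac{v(R)}{R^{2\theta}}+2\theta\int_\delta^R\frac{v(r)}{r^{1+2\theta}}\od r\Big].
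\end{equation}
By It\^o's isometry, $v(r)$ is the mean conditional variance of $f(X_T)$ given $X_{T-Tr^2}$. Thus $v(r)=\frac12\iint|f(y)-f(y')|^2q(y,y')\od y\od y'$, where
\[ q(y,y'):=\E_{a,x}\big[\Gamma(Tr^2,X_{T-Tr^2},y)\,\Gamma(Tr^2,X_{T-Tr^2},y')\big]. \]
For a Gaussian kernel $\Gamma$, the variables $\frac{y+y'}2-x$ and $y-y'$ are independent and centred normal under $q$, with variances of order $R^2$ and $r^2$. As $r\le R$, \eqref{aronson} gives in general
\begin{equation}\label{q}
c^{-1}e^{-c\Theta}\le Rr\,q(y,y')\le ce^{-\Theta/c}\qquad\text{with}\quad\Theta:=\frac{|y-x|^2}{R^2}+\frac{|y-y'|^2}{r^2}.
\end{equation}
Let $J_r(I)$ be the integral of $|f(y)-f(y')|^2$ over $\{(y,y')\in I^2:|y-y'|\le r\}$. For $|I|=R\ge\delta$ Fubini's theorem shows that
\begin{equation}\label{J}
\frac{J_R(I)}{R^{1+2\theta}}+2\theta\int_\delta^R\frac{J_r(I)}{r^{2+2\theta}}\od r\sim\iint_{I^2}\frac{|f(y)-f(y')|^2}{(|y-y'|\vee\delta)^{1+2\theta}}\od y\od y'.
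\end{equation}

\emph{Lower bound.} If $I$ has centre $x$ and length $R$, then $v(r)\succeq J_r(I)/(Rr)$ by \eqref{q}. For $R\le\delta$ this controls the first supremum in $\omega_\theta^w$. For $R\ge\delta$ it controls the second, by \eqref{parts} and \eqref{J}.

\emph{Upper bound.} Put $\lambda:=2c_w+2$ and
\[ A_k:=\int_\R e^{-\lambda|y-x|/R}\int_{|h|\le kr/2}|\Delta_hf(y)|^2\od h\od y\qquad\text{for }k\ge1. \]
From $|\Delta_{kh}f(y)|^2\le k\sum_{l=0}^{k-1}|\Delta_hf(y+lh)|^2$ we get $A_k\le k^3e^{\lambda k/2}A_1$. So \eqref{q} yields
\[ Rr\,v(r)\preceq\sum_{k\ge1}e^{-(k-1)^2/(4c)}A_k\preceq A_1. \]
Let $\ell\in[r,R]$, and let $I_k$, $k\in\mathbb Z$, have length $\ell$ and centre $x+k\ell/2$. Any two points at distance at most $r/2$ lie in a common $I_k$. By the choice of $\lambda$ we have $e^{-\lambda|k|\ell/(2R)}w_{I_k}^2\preceq e^{-|k|\ell/R}w(x)^2$. Hence
\[ v(r)\preceq\frac{w(x)^2}{Rr}\sum_{k\in\mathbb Z}e^{-|k|\ell/R}\,\frac{J_r(I_k)}{w_{I_k}^2}. \]
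The choice $\ell=r=\delta\wedge R$ gives $v(\delta\wedge R)\preceq w(x)^2\omega_\theta^w(f;\delta)^2$. The choice $\ell=R$ and \eqref{J} give the same bound for the second term in \eqref{parts}.
\end{proof}

Let $\theta<1$. The definitions and monotone convergence show that
\begin{equation}\label{sat}
\sup_\delta\delta^{-\theta}\omega_\theta^w(f;\delta)\sim\liminf_{\delta\downarrow0}\delta^{-\theta}\omega_\theta^w(f;\delta)\sim|f|_{\cS_\theta^w}.
\end{equation}
Moreover, $\delta^{-2\theta}K(s)\uparrow T^\theta s^{1-\theta}$ as $\delta\downarrow0$. So \eqref{Csplit} and Proposition \ref{P:C} imply
\begin{equation}\label{carl}
\sup_{a,x}\frac1{w(x)^2}\Big[(T-a)^{1-\theta}|\varphi(a,x)-b|^2\bar\sigma(x)^2+\E_{a,x}\int_a^T(T-u)^{1-\theta}H_u^2\od u\Big]\sim|f_b|_{\cS_\theta^w}^2.
\end{equation}

\subsection{Proof of Theorem \ref{T2}}
By \eqref{SM} and Section \ref{S:BMO}(iii) we may take $p=2$.

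(1) By \eqref{carl}, $f\in\cS_\theta^w$ implies the pointwise bound on $Z$. So we may assume this bound in both directions. Integration by parts and \eqref{dZ} give
\[ \cI_t^\alpha Z-Z_0=\int_0^t(1-\tfrac uT)^\alpha H_u\od W_u+\int_0^t(1-\tfrac uT)^\alpha Z_u\big(\sigma'(Y_u)\od W_u+\tfrac12(\sigma\sigma'')(Y_u)\od u\big). \]
The second integral is in $\BMO_2^{w(X)}$ by the pointwise bound and \eqref{SM}. By It\^o's isometry and lower semicontinuity, the first is in $\BMO_2^{w(X)}$ exactly when $\E_{a,x}\int_a^T(T-u)^{1-\theta}H_u^2\od u\le cw(x)^2$ for all $(a,x)$. Now apply \eqref{carl} with $b=0$.

(2) Replacing $g$ by $g-b\log$ replaces $Z$ by $Z-b$ and keeps $\cI^\alpha Z-Z_0$. By (1) it therefore suffices to deduce from the BMO-condition the pointwise bound for some $Z-b$.

Let $F(t,x):=G(t,e^x)$. Then $Z_t=\partial_xF(t,X_t)$ and $\mathrm dZ_t=\partial_x^2F(t,X_t)\od W_t$, and $\partial_x^2F(t,X_t)=H_t+Z_t$ is a martingale. The BMO-condition gives $\E_{a,x}\int_a^T(T-u)^{1-\theta}|\partial_x^2F(u,X_u)|^2\od u\le ce^{2\theta x}$ for all $(a,x)$. Jensen's inequality yields the first of the estimates
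\[ |\partial_x^2F(a,x)|\le c(T-a)^{\frac{\theta-2}2}e^{\theta x},\qquad|\partial_x^3F(a,x)|\le c(T-a)^{\frac{\theta-3}2}e^{\theta x}. \]
The second follows by differentiating the Gaussian kernel between the times $a$ and $\frac{a+T}2$. By the first estimate, $b:=\lim_{x\to-\infty}\partial_xF(0,x)$ exists and $|\partial_xF(0,x)-b|\le ce^{\theta x}$. Integrating $\partial_t\partial_xF=\frac12(\partial_x^2F-\partial_x^3F)$ in time, we arrive at $|\partial_xF(t,x)-b|\le c(T-t)^{-\alpha}e^{\theta x}$.\qed

\subsection{Proof of Theorem \ref{T4}}
Put $\tilde w:=w/\bar\sigma$, so that $\Phi(\tau)_a=\sigma_a(\tilde w(X_a)+\tilde w(X_{\un a}))$. Let $\tau\in\cT$. We use It\^o's isometry and apply Lemma \ref{L:mom} conditionally on each interval of $\tau$. This gives
\begin{equation}\label{err}
\E^{\F_a}|E_T(g;\tau)-E_a(g;\tau)|^2\sim(\ov a-a)|\varphi_a-\varphi_{\un a}|^2\sigma_a^2+Q(a,X_a),
\end{equation}
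where $Q(a,x):=\E_{a,x}\int_a^T(\ov u-u)H_u^2\od u$. By Section \ref{S:BMO}(i), the squared BMO-norm of the error is the least $c$ for which the left-hand side is at most $c\,\Phi(\tau)_a^2$ for all $a$.

\emph{Step 1: The local mesh.} Let $\tau=\tau_n^\theta=\{t_i\}$, $n\ge2$, and $\delta:=n^{-1/(2\theta)}$. Then $K(T-u)=T-u$ on $[t_{n-1},T]$. For $1\le i<n$ and $u\in[t_{i-1},t_i]$ one has
\[ K(T-u)\sim t_i-t_{i-1}\sim t_{i+1}-t_i\sim T\delta^2(n-i)^{\frac1\theta-1}. \]
In particular, $\ov u-u\preceq K(T-u)$. Since $u\mapsto\E_{a,x}H_u^2$ is non-decreasing, for $i<n$ and $t_i>a$ we also have
\begin{equation}\label{shift}
\E_{a,x}\int_{a\vee t_{i-1}}^{t_i}K(T-u)H_u^2\od u\preceq(t_{i+1}-t_i)^2\,\E_{a,x}H_{t_i}^2\le2\,\E_{a,x}\int_{t_i}^{t_{i+1}}(\ov u-u)H_u^2\od u.
\end{equation}
So \eqref{Csplit} turns into
\begin{equation}\label{CQ}
C_b(a,x)\sim K(T-a)|\varphi(a,x)-b|^2\bar\sigma(x)^2+Q(a,x).
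\end{equation}

\emph{Step 2: Upper bound.} Let $b\in\R$ and $\omega:=\omega_\theta^w(f_b;\delta)$. Proposition \ref{P:C} and \eqref{CQ} give $Q(a,x)\preceq\omega^2w(x)^2$ and $K(T-a)|\varphi(a,x)-b|^2\preceq\omega^2\tilde w(x)^2$. Because $\ov a-a\preceq K(T-a)\le K(T-\un a)$, \eqref{err} yields $e_n\preceq\omega$.

\emph{Step 3: Lower bound.} Choose $(x_k)$ such that $\tilde w(x_k)\to\inf\tilde w$ and $\varphi(0,x_k)$ converges in $[-\infty,\infty]$. Let $b_0$ be this limit if it is finite, and $b_0:=0$ otherwise. We may assume $e_n<\infty$. As in \cite[Section 6]{GN}, we exploit the full support of $(X_s,X_t)$ for $0<s<t$.

Fix $a\in[0,T)$. If $a>t_{n-1}$, let $u:=a$. Otherwise choose $i<n$ with $a\in[t_{i-1},t_i]$ and let $u:=\frac12(t_i+t_{i+1})$. In both cases $a\le u$, $0<\un u<u$ and $\ov u-u\sim K(T-a)$. Put $A:=e_nK(T-a)^{-1/2}$. By \eqref{err} at time $u$ and continuity,
\[ |\varphi(u,y)-\varphi(\un u,x_k)|\preceq A\big(\tilde w(y)+\tilde w(x_k)\big)\qquad\text{for all }y\in\R. \]
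Lemma \ref{L:mom} with $b=\varphi(\un u,x_k)$, and \eqref{SM} for $w$ and $\bar\sigma$, carry this over to all times $t\le u$:
\[ |\varphi(t,y)-\varphi(\un u,x_k)|\preceq A\big(\tilde w(y)+\tilde w(x_k)\big). \]
Taking $(t,y)=(a,x)$ and $(t,y)=(0,x_k)$ gives $|\varphi(a,x)-\varphi(0,x_k)|\preceq A(\tilde w(x)+\tilde w(x_k))$. So $\varphi(0,x_k)$ has a finite limit, and
\[ K(T-a)|\varphi(a,x)-b_0|^2\bar\sigma(x)^2\preceq e_n^2w(x)^2. \]

It remains to bound $Q$. By \eqref{err}, the inequality $Q(a,x)\preceq e_n^2\bar\sigma(x)^2(\tilde w(x)+\tilde w(x'))^2$ holds for almost all values $(x',x)$ of $(X_{\un a},X_a)$. By lower semicontinuity it holds on the support of this pair. For $a\ge t_1$ the support contains the diagonal, so $Q(a,x)\preceq e_n^2w(x)^2$. For $a<t_1$ we have $Q(a,x)\preceq\E_{a,x}Q(t_1,X_{t_1})$ by \eqref{shift}, and \eqref{SM} gives the same bound. Now \eqref{CQ} and Proposition \ref{P:C} imply $\omega_\theta^w(f_{b_0};\delta)\preceq e_n$. This proves \eqref{exact}.

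\emph{Step 4: Consequences.} The equivalence in (1) follows from \eqref{exact} and \eqref{sat}. The bound for all nets follows from \eqref{err}, \eqref{mesh} and \eqref{carl}.

For (2), let $f_b\in\Lip_\gamma^w$. Then $\omega_\theta^w(f_b;\delta)=O(\delta^\gamma)$, because $\delta^{2\theta}\int_0^1h^{2\gamma}(h\vee\delta)^{-1-2\theta}\od h\preceq\delta^{2\gamma}$ for $\gamma<\theta$, and because the second term of the modulus is absent for $\theta=1$. Conversely, consecutive values of $n^{-1/(2\theta)}$ are comparable. So $e_n=O(n^{-\gamma/(2\theta)})$ and \eqref{exact} give the hypothesis of Lemma \ref{L:spaces}(1) for $f_{b_0}$.\qed

\section{L\'evy setting: Gradient estimates and their converse}

This section proves Theorem \ref{T3}. If $0\notin\supp\rho$, then $\bD_sf$ is bounded by a multiple of $|f|_*$ and $m$ is bounded. In that case (1) is clear from Lemma \ref{L:spaces}(1), and (a), (b), (c) all fail. So we assume $0\in\supp\rho$.

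\subsection{Preparations}
Let $P_sh(x):=\E h(x+X_s)$. For non-decreasing $\kappa\ge0$ and $r>0$, a dyadic decomposition in $z$ and \eqref{U} give
\begin{equation}\label{dyadic}
\Big\|\frac{\kappa(|z|\vee r)}{|z|\vee r}\Big\|_{L_p(\rho)}\preceq\sum_{k\ge0}\kappa(2^kr)(2^kr)^{\ep-1}.
\end{equation}
In particular,
\begin{equation}\label{power}
\|(|z|\vee r)^{\gamma-1}\|_{L_p(\rho)}\preceq r^{\gamma+\ep-1}\qquad\text{for }0\le\gamma<1-\ep.
\end{equation}

Condition \eqref{U} provides no pointwise decay of the densities. Instead we bound their Fisher information. That three convolution factors of bounded variation suffice for such a bound is a result of Bobkov, Chistyakov and G\"otze \cite{BCG}. For our case we include a short argument of Glaeser type.

\begin{lemm}\label{L:fisher}
Let $s\in(0,T]$ and $r:=(s/T)^{1/\beta}$. Then $X_s$ has a smooth density $q_s$ with $\|q_s^{(k)}\|_1\le c_kr^{-k}$ and $\int(q_s')^2/q_s\preceq r^{-2}$, where $0/0:=0$. Consequently, for bounded Borel functions $h$,
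\begin{equation}\label{revP}
|(P_sh)'|\preceq r^{-1}(P_sh^2)^{1/2}.
\end{equation}
\end{lemm}

\begin{proof}
Let $z\to0$ in \eqref{U} within $\supp\rho\setminus\{0\}$. This gives $|\E h'(X_s)|\le c_0s^{-1/\beta}\|h\|_\infty$ for test functions $h$. So the derivative of $\p_{X_s}$ is a measure of total variation at most $c_0s^{-1/\beta}$. As $\p_{X_s}=\p_{X_{s/k}}^{*k}$ for every $k$, the first claim follows.

Put $M(y):=\sup_{|t|\le r}|q_s''(y+t)|$. Then $\|M\|_1\le\|q_s''\|_1+2r\|q_s'''\|_1\preceq r^{-2}$. At a point with $q_s'\ne0$ let $t:=|q_s'|/(M+|q_s'|/r)\le r$. Taylor's formula in the direction of descent gives
\[ 0\le q_s-t|q_s'|+\tfrac12Mt^2\le q_s-\tfrac12t|q_s'|. \]
Hence $(q_s')^2/q_s\le2M+2|q_s'|/r$, which has integral $\preceq r^{-2}$. The Cauchy-Schwarz inequality yields \eqref{revP}.
\end{proof}

Take $s=(ec_0/|\xi|)^\beta$ in $|\xi|e^{-s\re\Psi(\xi)}\le\|q_s'\|_1\le c_0s^{-1/\beta}$, and take $\gamma=0$, $r=1/|\xi|$ in \eqref{power}. For large $|\xi|$ we obtain
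\begin{equation}\label{symbols}
\re\Psi(\xi)\succeq|\xi|^\beta\qquad\text{and}\qquad|m(\xi)|\preceq|\xi|^{1-\ep}.
\end{equation}
Every $f\in\cD$ splits as
\begin{equation}\label{split}
f=f^{(0)}+f^{(1)},\qquad f^{(1)}:=\int_0^1f(\cdot+h)\od h,
\end{equation}
where $|f^{(0)}|\le|f|_*$ and $f^{(1)}$ has Lipschitz constant at most $|f|_*$. By Lemma \ref{L:fisher}, $U_s:=\Lambda\bD_sf:\R\to\cH$ is therefore bounded and continuous for $s>0$. Moreover $P_tU_s=U_{t+s}$, so $\Lambda Z$ is indeed a martingale. Lemma \ref{L:N} reads
\begin{equation}\label{NB}
\cN_\alpha(\Lambda Z)^2\sim\sup_{0<S\le T}\|B(S,X_{T-S})\|_{L_\infty},\qquad B(S,x):=\int_0^Ss^{2\alpha-1}\,\E|U_s(x+X_{S-s})|^2\od s.
\end{equation}

\subsection{Upper bounds for the gradient}
The part $f^{(1)}$ in \eqref{split} has a uniformly bounded gradient, and $|f^{(0)}|_{\cS_\eta}\le2|f|_{\cS_\eta}$. By Lemma \ref{L:spaces}(1) it is thus enough to treat bounded $f$ with $|f(y)-f(y')|\le|y-y'|^\eta$ for all $y,y'$. We assume this throughout the subsection.

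Fix $x\in\R$ and $S\in(0,T]$, and let $R:=(S/T)^{1/\beta}$. Put $\kappa(h):=h^\eta$ for $h>R$, and for $0<h\le R$
\[ \kappa(h):=\sup\big\{\|f(x+u+X_S)-f(x+v+X_S)\|_{L_2}:|u|,|v|\le2R,\ |u-v|\le h\big\}. \]
Then $\kappa$ is non-decreasing and $\kappa(h)\le h^\eta$.

\begin{lemm}\label{L:diff}
For $0<s\le S$, $r:=(s/T)^{1/\beta}$ and $z\ne0$ one has
\[ \Big\|\frac{P_s\Delta_zf(x+X_{S-s})}z\Big\|_{L_2}\preceq\frac{\kappa(|z|\vee r)}{|z|\vee r}. \]
\end{lemm}

\begin{proof}
For $|z|\ge r$ this is Jensen's inequality. Let $|z|<r$ and $\bar f:=\frac1r\int_0^rf(\cdot+t)\od t$, so that $\bar f'=\Delta_rf/r$. Jensen's inequality for $\bar f'$ and \eqref{revP} for $f-\bar f$ give
\[ |(P_sf)'|^2\preceq r^{-2}P_s\Big(|\Delta_rf|^2+\frac1r\int_0^r|\Delta_tf|^2\od t\Big). \]
Thus $\|(P_sf)'(x+v+X_{S-s})\|_{L_2}\preceq\kappa(r)/r$ for $|v|\le r$. Now average over $v$ between $0$ and $z$.
\end{proof}

\begin{lemm}\label{L:kappa}
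If $|f|_{\cS_\eta}\le1$, then $\int_0^R\kappa(h)^2h^{-1-2\eta}\od h\preceq1$.
\end{lemm}

\begin{proof}
The range $h\in[R/3,R]$ is covered by $\kappa(h)\le h^\eta$. Let $q^*(y):=\sup_{|v|\le2R}q_S(y-x-v)$. For $u\le v\le u+h$, compare both terms in the definition of $\kappa(h)$ with $f(x+t+X_S)$ and average over $t\in[u,u+h]$. This gives
\[ \kappa(h)^2\le\frac4h\int_{-h}^h\int_\R|\Delta_tf(y)|^2q^*(y)\od y\od t. \]
Partition $\R$ into intervals $I_k$ of length $R/3$. By Fubini's theorem and the $\cS_\eta$-condition on $3I_k$,
\[ \int_0^{R/3}\frac{\kappa(h)^2}{h^{1+2\eta}}\od h\le4\int_\R q^*(y)\int_{|t|\le R/3}\frac{|\Delta_tf(y)|^2}{|t|^{1+2\eta}}\od t\od y\le4R\sum_k\sup_{I_k}q^*. \]
The last term is at most $12\int_\R\sup_{|v|\le3R}q_S(y+v)\od y\le12(1+6R\|q_S'\|_1)\preceq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(1)]
We may also assume $|f|_{\cS_\eta}\le1$. Since $p\le2$, Minkowski's integral inequality lets us take the $L_2(\p)$-norm inside the $L_p(\rho)$-norm. Lemma \ref{L:diff}, \eqref{dyadic} and $s^\alpha=T^\alpha r^{1-\ep-\eta}$ then give
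\[ s^\alpha\|U_s(x+X_{S-s})\|_{L_2}\preceq\sum_{k\ge0}2^{-k(1-\ep-\eta)}\frac{\kappa(2^kr)}{(2^kr)^\eta}. \]
By Lemma \ref{L:kappa}, the $k$-th quotient has norm $\preceq\sqrt{1+k}$ in $L_2((0,R),\mathrm dr/r)$. Hence $B(S,x)\preceq1$, and \eqref{NB} finishes the proof.
\end{proof}

\subsection{Lower bounds for the gradient}
From now on $\supp X_t=\R$ for $t>0$. The implication (b)$\Rightarrow$(a) of Theorem \ref{T3}(2) is Lemma \ref{L:spaces}(1).

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(c)}]
Suppose that (c) fails. By \eqref{symbols} there are increasing $\xi_k$ with $\xi_k^\eta\ge4^k$ and $|m(\xi_k)|(\re\Psi(\xi_k))^{-\alpha}\le4^{-k}\xi_k^\eta$. The function $f(x):=\sum_k2^k\xi_k^{-\eta}\cos(\xi_kx)$ is bounded and continuous, and
\[ \|U_s\|_\infty\le\sum_k2^k\xi_k^{-\eta}|m(\xi_k)|e^{-s\re\Psi(\xi_k)}. \]
The $k$-th term has norm $\preceq2^{-k}$ in $L_2(s^{2\alpha-1}\mathrm ds)$. So $\cN_\alpha(\Lambda Z)<\infty$ by \eqref{NB}. But for $h=\pi/\xi_k$ the mean value of $|\Delta_hf|^2$ over $\R$ is at least $2\cdot4^k\xi_k^{-2\eta}$. Hence $f\notin\Lip_\eta$.
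\end{proof}

For the remaining implication we invert $f\mapsto U_s$ on one frequency band at a time. The symbols need not be smooth, so we use Plancherel's theorem and a commutator estimate.

\begin{proof}[Proof of {\rm(c)}$\Rightarrow${\rm(b)}]
Assume $\cN_\alpha(\Lambda Z)+|f|_*\le1$. Full support, continuity of $U_s$, Fatou's lemma and \eqref{NB} give, for $s,S\in(0,T)$ and all $x\in\R$,
\begin{equation}\label{hyp}
\|U_s\|_\infty\le s^{-\alpha}\qquad\text{and}\qquad B(S,x)\preceq1.
\end{equation}
Steps 1--3 use only the first of these bounds.

\emph{Step 1: Centring.} Let $b_s$ be the smallest median of $X_s$, and let $X_s'$ be an independent copy of $X_s$. By (c) we have $\re\Psi(\xi)\preceq1+|\xi|^\beta$. The symmetrization and truncation inequalities give, for $0<d\le1$,
\begin{equation}\label{tail}
\p(|X_s-b_s|>d)\le2\p(|X_s-X_s'|>d)\le d\int_{-2/d}^{2/d}\big(1-e^{-2s\re\Psi(\xi)}\big)\od\xi\le c_1sd^{-\beta}.
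\end{equation}
We take $c_1\ge1/T$ and put $s_r:=r^\beta/(4c_1)$ and $V_s:=U_s(\cdot-b_s)$.

Fix $\gamma$ with $0<2\gamma<\min\{\beta,1-\ep\}$. Let $0<r\le R\le1$ and $s\in(s_{r/2},s_r]$. Let $\bar q$ be the density of $X_s-b_s$, and let $d_R(t):=1\wedge(|t|/R)$. By \eqref{tail},
\[ \int\bar q\,d_R^2\le\int\bar q\,d_R\le\int_0^1\min\big\{1,(r/(Rt))^\beta\big\}\od t\preceq(r/R)^{2\gamma}. \]
Lemma \ref{L:fisher} and the Cauchy-Schwarz inequality give $\int(\bar q+r|\bar q'|)\,d_R\preceq(r/R)^\gamma$. Consider the kernel $k_z:=(\bar q(\cdot-z)-\bar q)/z$. For $|z|\ge r$ we estimate its two terms separately, and for $|z|<r$ we write it as an average of translates of $-\bar q'$. Since $d_R$ is subadditive, this yields
\begin{equation}\label{kernel}
\int|k_z|\,d_R\preceq\frac{(r/R)^\gamma+d_R(z)}{|z|\vee r}\preceq R^{-\gamma}(|z|\vee r)^{\gamma-1}.
\end{equation}

\emph{Step 2: Local inversion.} For bounded $u$ put $A_zu(y):=\int u(y+t)k_z(t)\od t$ and $\mathbf Au(y):=\Lambda\{z\mapsto A_zu(y)\}$. The operator $\mathbf A$ is a Fourier multiplier whose symbol has norm $|m(\xi)|e^{-s\re\Psi(\xi)}$. By (c) there is an $r_0\in(0,1]$ such that, for $r\le r_0$, this norm is $\succeq r^{\ep-1}$ on $\{\frac14\le r|\xi|\le4\}$.

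Fix a real Schwartz function $\phi$ with spectrum in $\{\frac12\le|\xi|\le2\}$. Put $\phi_r:=r^{-1}\phi(\cdot/r)$ and $u:=\phi_r*f$. As $\int\phi=0$ and $f\in\cD$, the function $u$ and its derivatives are bounded. Moreover, $\mathbf Au=\phi_r*V_s$.

Fix also a real Schwartz function $\chi$ with spectrum in $[-\frac14,\frac14]$ and $\chi\ge1$ on $[-2,2]$. For $x\in\R$ let $\chi_R:=\chi((\cdot-x)/R)$, and let $M_R(u):=\sup_{|I|=R}\|u\|_{L_2(I)}$. The decay of $\chi$ and $\chi'$ gives $\|(\chi_R-\chi_R(\cdot-t))u\|_2\preceq d_R(t)M_R(u)$. So, by \eqref{kernel},
\[ \|A_z(\chi_Ru)-\chi_RA_zu\|_2\preceq R^{-\gamma}(|z|\vee r)^{\gamma-1}M_R(u). \]
The spectrum of $\chi_Ru$ lies in $\{\frac14\le r|\xi|\le4\}$, so $\|\chi_Ru\|_2\preceq r^{1-\ep}\|\mathbf A(\chi_Ru)\|_2$ by Plancherel's theorem. With Minkowski's integral inequality and \eqref{power} we conclude that
\begin{equation}\label{inv}
\|\chi_Ru\|_2\le c_2r^{1-\ep}\|\chi_R\,(\phi_r*V_s)\|_2+c_2(r/R)^\gamma M_R(u).
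\end{equation}

\emph{Step 3: H\"older continuity.} Choose $\lambda\ge1$ with $c_2\lambda^{-\gamma}\le\frac12$, and decrease $r_0$ so that $\lambda r_0\le1$. Take $R=\lambda r$ and the supremum over $x$ in \eqref{inv}. The last term is finite and can be absorbed. Since $\|V_s\|_\infty\preceq r^{\ep+\eta-1}$ by \eqref{hyp}, we get $M_r(u)\preceq r^{\eta+1/2}$.

Let $\zeta$ be a real Schwartz function with $\hat\zeta=1$ on $[-1,1]$ and spectrum in $[-2,2]$. Then $u=\zeta_{r/2}*u$, so
\begin{equation}\label{sup}
\|u\|_\infty\preceq r^{-1/2}M_r(u)\preceq r^\eta.
\end{equation}
Now take $\hat\phi(\xi):=\hat\zeta(\xi)-\hat\zeta(2\xi)$, and choose $r_0$ so that the above applies to both $\phi$ and $\phi'$. Let $r_j:=2^{-j}r_0$ and $u_j:=\phi_{r_j}*f$. Then $r_ju_j'=(\phi')_{r_j}*f$, and therefore
\begin{equation}\label{LP}
f=\zeta_{2r_0}*f+\sum_{j\ge0}u_j\quad\text{a.e.},\qquad\|u_j\|_\infty+r_j\|u_j'\|_\infty\preceq r_j^\eta.
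\end{equation}
The first summand has Lipschitz constant $\preceq|f|_*\le1$. Hence $f\in\Lip_\eta$.

\emph{Step 4: A Carleson estimate.} Let $|I|=R\le1$, $S:=s_R$ and $s<S$. By \eqref{tail}, each of the variables $X_S-b_S$, $X_s-b_s$ and $X_S-X_s-b_{S-s}$ lies in $[-R,R]$ with probability at least $\frac34$. These events intersect, so $|b_S-b_s-b_{S-s}|\le3R$. Thus $\Xi:=X_{S-s}-b_S+b_s$ satisfies $\p(|\Xi|\le4R)\ge\frac34$. On this event $9I+\Xi\supseteq I$. Since $U_s(y-b_S+X_{S-s})=V_s(y+\Xi)$, it follows from \eqref{hyp} that
\begin{equation}\label{carlV}
\frac34\int_0^{s_R}s^{2\alpha-1}\int_I|V_s(y)|^2\od y\od s\le\int_{9I}B(S,y-b_S)\od y\preceq R.
\end{equation}

\emph{Step 5: Summation.} Let $I$ have centre $x$ and length $R\le1$. Put $a_j:=\|u_j\|_{L_2(3I)}+r_j\|u_j'\|_{L_2(3I)}$. For $r\le R$ we have
\[ |\phi_r*V_s|^2\preceq|\phi_r|*|V_s|^2\qquad\text{and}\qquad\int\chi_R(t)^2|\phi_r(t-y)|\od t\preceq(1+|y-x|/R)^{-2}, \]
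and likewise for $\phi'$. So \eqref{inv} and \eqref{sup} give, for $r_j\le R$ and $s\in(s_{r_{j+1}},s_{r_j}]$,
\[ r_j^{-2\eta}a_j^2\preceq s^{2\alpha}\int_\R\frac{|V_s(y)|^2}{(1+|y-x|/R)^2}\od y+(r_j/R)^{2\gamma}R. \]
Average in $s$ against $\mathrm ds/s$, sum over $j$, and apply \eqref{carlV} to the translates of $I$. The result is $\sum_{r_j\le R}r_j^{-2\eta}a_j^2\preceq R$.

Let $\tilde f:=\sum_{r_j\le R}u_j$. For $|h|\le R$ we have $\|\Delta_hu_j\|_{L_2(I)}\le2\min\{1,|h|/r_j\}a_j$. Therefore \eqref{schur}, with $d_j=r_j^{-\eta}a_j$, yields
\[ \int_{|h|\le R}\|\Delta_h\tilde f\|_{L_2(I)}^2\frac{\mathrm dh}{|h|^{1+2\eta}}\preceq R. \]
By \eqref{LP}, $f-\tilde f$ agrees a.e.\ with a function of Lipschitz constant $\preceq R^{\eta-1}$, so it satisfies the same estimate. Hence $|f|_{\cS_\eta}\preceq1$.
\end{proof}

\section{On orthogonal representations on the L\'evy-It\^o space}

\begin{proof}[Proof of Theorem \ref{T5}]
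In the setting of Section \ref{S:introR} take $\cH=L_2(\rho)$, and let $\Lambda$ be the identity. Then
\[ |m(\xi)|^2=\int_\R|e^{\mathrm i\xi z}-1|^2\nu(\mathrm dz)=2\re\Psi(\xi)\qquad\text{and}\qquad2(1-\ep)=\beta. \]
So \eqref{symbols} implies condition (c) of Theorem \ref{T3}. The martingales $X^{D_j}$ are strongly orthogonal, and $\langle X^D\rangle_t=t\|D\|_{L_2(\rho)}^2$. It\^o's isometry and Parseval's identity give
\[ \|E(f;\tau)\|_{\bmo_2}^2=\|[Z;\tau]\|_{\BMO_1},\qquad\|E(f;\tau,D)\|_{\bmo_2}^2=\|D\|_{L_2(\rho)}^2\|[\psi^D;\tau]\|_{\BMO_1}. \]
Since $Z_0$ is deterministic, part (1) follows from Theorems \ref{T1} and \ref{T3}. Theorem \ref{T1} also shows that the rate condition in (2) means $\cN_\alpha(\psi^D)<\infty$ for every $D$.

Assume this condition. By continuity and full support, $s^\alpha\langle\bD_sf(x),D\rangle$ is bounded in $(s,x)\in(0,T)\times\R$ for each $D$. The uniform boundedness principle gives $\sup_{s<T}s^\alpha\|U_s\|_\infty<\infty$. Steps 1--3 of the preceding proof then show that $f\in\Lip_\eta$.

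Conversely, let $f\in\Lip_\eta$. By Lemma \ref{L:N} it suffices to prove \eqref{weak}. By \eqref{split} we may assume that $f$ is bounded and has $\eta$-H\"older constant at most one on $\R$. Lemma \ref{L:diff} with $S=s$ gives $|\bD_sf(x)(z)|\preceq(|z|\vee r)^{\eta-1}$, where $r=(s/T)^{1/\beta}$. For $j\in\mathbb Z$ let $d_j$ be the $L_2(\rho)$-norm of $D$ on $\{2^{j-1}<|z|\le2^j\}$. The Cauchy-Schwarz inequality and \eqref{U} yield
\[ s^\alpha\|\psi_{T-s}^D\|_{L_\infty}\preceq\sum_{j\in\mathbb Z}d_j\min\big\{(2^j/r)^\ep,(r/2^j)^{1-\ep-\eta}\big\}. \]
Both exponents are positive, so \eqref{schur} gives \eqref{weak}.
\end{proof}

\end{document}
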